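\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\F}{\mathbb F}
\newcommand{\ch}{\mathrm{ch}}

\title{Characteristic Subgroup Growth and the Rank of the Free Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanany and Lubotzky proved that the free group $F_r$ has characteristic subgroup growth of type $n^{\log n}$. We estimate the constant in the exponent. If $s_n^{\ch}(F_r)=n^{\kappa\log n}$, then for all large $n$ the number $\kappa$ lies between $2^{-O(r^{5/3})}$ and $2^{-r^{1-o(1)}}$, whereas the corresponding number for normal subgroups has order $r$. The lower bound holds even for verbal subgroups. We also prove that normal subgroup growth of type $n^{\log n}$ is a commensurability invariant, which solves a problem of Barnea and Schlage-Puchta.
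\end{abstract}

\maketitle

\section{Introduction}

For a finitely generated group $\Delta$, write $s_n^\lhd(\Delta)$ and $s_n^{\ch}(\Delta)$ for the numbers of normal and of characteristic subgroups of index at most $n$. Logarithms are to base $2$ unless a base is shown. A sequence $s_n$ has \emph{type} $n^{\log n}$ if $\limsup \log s_n/(\log n)^2$ is positive and finite.

By work of Mann \cite{Ma} and Lubotzky \cite{Lu}, no finitely generated group has faster normal subgroup growth than this, and $s_n^\lhd(F_r)=n^{\Theta(r\log n)}$ for the free group of rank $r\ge2$. Rivin asked for the growth of $s_n^{\ch}(F_r)$, and Thurston expected it to be polynomial once $r\geq3$ (see \cite{HL}). Building on a lemma of Barnea and Schlage-Puchta \cite{BS}, Hanany and Lubotzky \cite{HL} showed that the type is $n^{\log n}$ for every $r\ge 2$. In fact they showed that both of the numbers
\[
\kappa_r^-=\liminf_{n\to\infty}\frac{\log s_n^{\ch}(F_r)}{(\log n)^2},\qquad
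\kappa_r^+=\limsup_{n\to\infty}\frac{\log s_n^{\ch}(F_r)}{(\log n)^2}
\]
are positive.

The growth type does not see the size of these numbers. The lower bound of \cite{HL} depends on the modules of a finite group of order at least about $2^{r^2}$, and the only upper bound we know of is $O(r)$, from the count of normal subgroups. One might therefore guess that $\kappa_r^\pm$ has order $r$, or else that it behaves like $2^{-r^2}$. Both guesses are wrong.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that for every $r\geq 2$,
\[
2^{-Cr^{5/3}}\ \le\ \kappa_r^-\ \le\ \kappa_r^+\ \le\ C\,2^{-cr/(\log r)^5}.
\]
The lower bound remains true if only fully invariant (equivalently, verbal) subgroups are counted.
\end{theorem}

So, as the rank grows, the exponent for normal subgroups tends to infinity, while the exponent for characteristic subgroups tends to zero faster than any power of $1/r$. In this weaker form Thurston's intuition is correct. The two bounds do not match: they place $\log(1/\kappa_r^\pm)$ between $r^{1-o(1)}$ and $O(r^{5/3})$, and we have not determined the exact power.

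The second theorem of \cite{HL} gives characteristic growth of type $n^{\log n}$ for every large group. This settled Problem 7 of \cite{BS}, a special case of their Problem 2: does normal growth of type $n^{\log n}$ pass from a subgroup of finite index to the whole group? We solve the general problem. For groups with finitely many outer automorphisms, this replaces largeness by a necessary and sufficient condition.

\begin{theorem}\label{comm}
Let $\Delta$ be a finitely generated group and $\Delta_0$ a subgroup of finite index.
\begin{enumerate}
\item $s_n^\lhd(\Delta)$ has type $n^{\log n}$ if and only if $s_n^\lhd(\Delta_0)$ does.
\item If $\Out(\Delta)$ is finite, these conditions hold if and only if $s_n^{\ch}(\Delta)$ has type $n^{\log n}$.
\end{enumerate}
\end{theorem}

Part (2) answers the closing question of \cite{HL} for the maximal growth type.

Like \cite{Ma,BS,HL}, we produce subgroups by counting subspaces of a central section. The gain in Section \ref{lie} comes from shrinking many preceding layers of the lower central series at once. The upper bound counts chief series, as in \cite{Ma,Lu}. Its new ingredient is the estimate for representations of $\Aut(F_r)$ in Section \ref{commuting}. That estimate borrows from the cross effects of polynomial functors, and from the use of finite subgroups and Nielsen relations in \cite{BV}. Theorem \ref{comm} uses a supermodularity argument in the manner of Chermak and Delgado \cite{CD}. The upper bound and Theorem \ref{comm} depend on the classification of finite simple groups.

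Throughout, $F=F_r$ has basis $x_1,\dots,x_r$, whose members we call \emph{letters}. The symbols $c,C$ denote positive absolute constants that may change from line to line.

\section{Free Lie algebras}\label{lie}

In this section $r\ge2$ is fixed and $n\to\infty$. Put $J=8r^2$ and choose a prime $p$ with $J+2<p\le r^7$. Let
\[
V=\F_p^r,\qquad G=\mathrm{GL}_r(\F_p),\qquad \lambda=(p-1)/|G|.
\]
Note that $\lambda\ge r^{-J}$. Let $L=\bigoplus L_i$ be the free Lie algebra on $V$, so that $\dim L_i\sim r^i/i$; we refer to \cite{Re} for standard facts about $L$. For $n>2J$ let $M=L_{n-J}\oplus\dots\oplus L_n$, viewed as an ideal of $L/L_{>n}$.

\begin{lemma}\label{transfer}
There is an injection $W\mapsto K_W$ from the subspaces of $M$ preserved by all Lie endomorphisms of $L/L_{>n}$ to the fully invariant subgroups of $F$, such that
\[
\log_p[F:K_W]=\sum_{i\le n}\dim L_i-\dim W+o(r^n/n).
\]
\end{lemma}

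\begin{proof}
Let $\gamma_k$ be the lower central series of $F$. For $g\in F$, let $\vartheta(g)$ be the logarithm of the image of $g$ under $x_i\mapsto\exp X_i$; this is a Lie series over $\mathbb Q$. The Baker--Campbell--Hausdorff series for a product and for a commutator are $p$-integral in total degree at most $J+2<p$ \cite{La}. By induction on $k$, for $g\in\gamma_k$ the series $\vartheta(g)$ vanishes below degree $k$ and is $p$-integral in degrees $k,\dots,k+J$.

Since $2(n-J)>n$, the map $\vartheta$ is additive on $\gamma_{n-J}/\gamma_{n+1}$. By the Magnus--Witt theorem it induces an isomorphism $(\gamma_{n-J}/\gamma_{n+1})\otimes\F_p\to M$. An endomorphism $\alpha$ of $F$ acts on $M$ by the substitution $X_i\mapsto\vartheta(\alpha x_i)$. Only the terms of degree at most $J+1$ matter, and these are $p$-integral. So $\alpha$ acts through a Lie endomorphism of $L/L_{>n}$.

Let $D_i$ be the Zassenhaus filtration of $F$ at $p$. Then $\bigoplus D_i/D_{i+1}$ is the free restricted Lie algebra on $V$ \cite{La}, whose $i$th component contains $L_i$ with codimension $O(r^{i/2})$. Hence $M$ embeds in $D_{n-J}/D_{n+1}$, and we let $K_W$ be the preimage of $W$.
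\end{proof}

The next lemma says that $L_i$ is asymptotically free, apart from the action of scalars. Compare \cite{BLT,BeS}.

\begin{lemma}\label{free}
For every finite $\F_pG$-module $U$,
\[
\dim\Hom_G(L_i,U)\le(\lambda\dim U+o(1))\,r^i/i .
\]
Equality holds along those $i$ for which $p\nmid i$ and each scalar $z$ acts on $U$ as $z^i$.
\end{lemma}

\begin{proof}
Since $V$ is faithful, some tensor power of $V$ has a nonzero projective summand \cite[Section 7]{Al}. Hence $V^{\otimes i}$ is the sum of a projective module and a module of dimension $O(\rho^i)$, for some $\rho<r$. If $p\nmid i$, then $L_i$ is a summand of $V^{\otimes i}$, so the same is true of $L_i$. Up to an error $O(\rho^i)$, the required dimension is therefore the inner product of the Brauer characters of $L_i$ and $U$.

The first of these is $\frac1i\sum_{d\mid i}\mu(d)\chi_V(g^d)^{i/d}$, which is $o(r^i/i)$ unless $g$ is scalar. Summing over the $p-1$ scalars gives both assertions. If $p\mid i$, then $L_i$ is a quotient of $V\otimes L_{i-1}$, and we apply the bound to $\Hom_G(L_{i-1},V^*\otimes U)$.
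\end{proof}

\begin{proposition}\label{lower}
Let $K=2+(1-r^{-1/3})^{-2(r^2+1)}$. For large $n$ with $r\mid n$ and $p\nmid n$, there is an integer $d_n\sim\lambda r^n/n$ such that $F$ has at least $p^{\lfloor d_n^2/4\rfloor}$ fully invariant subgroups of index at most $p^{Kd_n}$.
\end{proposition}

\begin{proof}
Regard $L_n^*$ as a subspace of $M^*$. Let $\Phi$ consist of those $\phi\in L_n^*$ such that $\phi\circ g=\det(g)^{n/r}\phi$ for all $g\in G$, and $\phi\circ\alpha=0$ on $M$ for every Lie endomorphism $\alpha$ with singular linear part.

For such an $\alpha$, the degree $n$ part of $\alpha(M)$ is spanned by tensors with all but at most $2J$ factors in one hyperplane of $V$. As the hyperplane varies, these tensors span a space of dimension $O(n^{2J}(r-1)^n)=o(r^n/n)$. So Lemma \ref{free} gives $d_n:=\dim\Phi\sim\lambda r^n/n$.

Let $X\le M^*$ be spanned by all $\phi\circ\alpha$, with $\phi\in\Phi$ and $\alpha$ a Lie endomorphism. Let $X_j$ be the restriction of $X$ to $L_{n-j}$. It is spanned by the functionals $\xi=\phi\circ u$ in which the linear part of $u$ is the identity. For $w\in L_{n-j}$ and $g\in G$,
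\[
\xi(gw)=\det(g)^{n/r}\,\phi(g^{-1}ug\,w).
\]
The linear part of $g^{-1}ug$ is again the identity. For $i\ge1$, its terms of degree $i+1$ have coefficients of degree $1$ in the entries of $g$ and of degree $i+1$ in the entries of $g^{-1}$. Therefore $g\mapsto\phi(g^{-1}ug\,w)$ lies in the space $\mathcal P_j$ of polynomial functions of degree at most $j$ in $g$ and at most $2j$ in $g^{-1}$.

Sending $\xi$ to the map $w\mapsto(g\mapsto\xi(gw))$ thus embeds $X_j$ in $\Hom_G(L_{n-j},\det^{n/r}\mathcal P_j)$, where $G$ acts on functions by right translation. Only finitely many target modules occur as $n$ varies. By Lemma \ref{free}, with $t=r^{-1/3}$,
\[
\frac{\dim X}{d_n}\le\sum_{j\le J}r^{-j}\dim\mathcal P_j+o(1)
\le\sum_{j\ge0}\binom{r^2+2j}{2j}t^{2j}\binom{r^2+j}{j}t^j+o(1)\le K-2+o(1).
\]

For a subspace $\Psi\le\Phi$, let $W_\Psi\le M$ be the common kernel of all $\phi\circ\alpha$ with $\phi\in\Psi$. It is preserved by all Lie endomorphisms and has codimension at most $\dim X$ in $M$. It determines $\Psi$, because $W_\Psi\cap L_n=\Psi^\perp$. Finally,
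\[
\sum_{i<n-J}\dim L_i\le(1+o(1))r^{n-J}/n\le(1+o(1))d_n.
\]
There are at least $p^{\lfloor d_n^2/4\rfloor}$ choices of $\Psi$, and Lemma \ref{transfer} completes the proof.
\end{proof}

\section{Commuting subgroups of $\Aut(F_r)$}\label{commuting}

Now let $r$ be large and $\Gamma=\Aut(F)$. Modules are finite dimensional over an algebraically closed field $\Bbbk$; for modules over $\F_p$ we extend scalars. We write $I$ for the augmentation ideal of $\Bbbk F$. Every $\Gamma$-module is also an $F\rtimes\Gamma$-module, with $F$ acting through inner automorphisms.

For distinct letters $a,b$, let $\rho_{ab}$ and $\lambda_{ab}$ be the Nielsen transformations $a\mapsto ab$ and $a\mapsto ba$. For a set $U$ of letters, let $\Gamma_U$ be generated by those with $a,b\in U$. This group contains the even permutations of $U$. We have
\begin{equation}\label{nielsen}
\rho_{ac}=\rho_{ab}^{-1}\rho_{bc}\rho_{ab}\rho_{bc}^{-1},
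\end{equation}
and likewise for $\lambda$. In particular $\langle\Gamma_U,\Gamma_{U'}\rangle=\Gamma_{U\cup U'}$ whenever $U$ meets $U'$.

Fix $q\in\{3,5\}$ and $m=\lfloor r/5\rfloor$ disjoint \emph{blocks} $B_1,\dots,B_m$ of five letters each. Let $A_i$ be generated by a $q$-cycle on $B_i$, and put $A=\prod A_i$. Let $\nu(X)$ denote the largest dimension of a simultaneous eigenspace of $A$ on $X$.

Call $H$ \emph{admissible at $i$} if
\[
H=\Gamma_{B_i\cup B_{i'}}\ \ (i'\ne i)\qquad\text{or}\qquad H=\langle\Gamma_{B_i},\ \rho_{bt}:b\in B_i\rangle\ \ (t\notin B_i).
\]
By \eqref{nielsen}, such an $H$ is perfect. It is also the normal closure of $A_i$. Indeed, that closure contains the alternating group on $B_i\cup B_{i'}$, respectively on $B_i$. Modulo it, all $\rho_{ab}$ on these letters coincide, as do all $\lambda_{ab}$, and \eqref{nielsen} then kills every generator. Hence $H$ is generated by a bounded number of conjugates of $A_i$. It follows that there is an absolute constant $\theta<1$ such that every $H$-module $Y$ satisfies
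\begin{equation}\label{theta}
Y^H=0\ \Longrightarrow\ \dim Y^{A_i}\le\theta\dim Y.
\end{equation}

\begin{lemma}\label{tensor}
Let $H_1,\dots,H_s$ be commuting groups, with $H_i$ admissible at $i$ and with augmentation ideal $I_i$. Let $X$ be a module for their product, and let $X_{<k}$ be the submodule killed by $I_E=\prod_{i\in E}I_i$ for every $k$-element set $E$. Put $A'=A_1\cdots A_s$. Then $X^{A'}\cap X_{<k}$ has codimension at most $\theta^k\dim X$ in $X^{A'}$.
\end{lemma}

\begin{proof}
The groups are perfect, so $I_E^2=I_E$ and $(X/X_{<k})_{<k}=0$. It therefore suffices to show that $X_{<k}=0$ implies $\dim X^{A'}\le\theta^k\dim X$. We use induction on $s$, the cases $k=0$ and $k>s$ being trivial.

View $X^{H_1}$ and $\bar X=X/X^{H_1}$ as modules for $H_2\cdots H_s$, and put $A''=A_2\cdots A_s$. Clearly $(X^{H_1})_{<k}=0$. Also $\bar X_{<k-1}=0$: if $v$ represents an element of this submodule, then $I_1v\subseteq X_{<k}=0$. Since $H_1$ is perfect, it has no nonzero fixed vector in $\bar X$. By \eqref{theta} and induction,
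\[
\dim X^{A'}\le\dim (X^{H_1})^{A''}+\theta\dim\bar X^{A''}\le\theta^k\dim X^{H_1}+\theta^k\dim\bar X.\qedhere
\]
\end{proof}

If $X'$ is an $F\rtimes\Gamma$-module, then $\Gamma$ acts on $\Hom_F(I^j,X')$ by $(\gamma v)(a)=\gamma(v(\gamma^{-1}a))$. The upper bound in Theorem \ref{main} rests on the following estimate.

\begin{proposition}\label{key}
Let $1\le j\le r/20$, and let $X$ be a $\Gamma$-submodule of $\Hom_F(I^j,X')$. Then
\[
\nu(X)\le\varepsilon_j(\dim X+\dim X'),\qquad\text{where }\varepsilon_j=C2^{-cj/(\log r)^2}.
\]
\end{proposition}

\begin{proof}
Put $k=\lfloor c_0j/(\log r)^2\rfloor$, with $c_0$ a small constant chosen at the end. We may assume $k\ge1$. A character of $A$ that is nontrivial on more than $k$ of the $A_i$ has at least $2^k$ conjugates under permutations of the letters, so its eigenspace has dimension at most $2^{-k}\dim X$. It remains to bound $\dim X^{A'}$, where $A'$ is a product of at least $m-k$ of the $A_i$.

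\smallskip
\emph{Step 1: passing to vectors fixed by a large $\Gamma_U$.}
Take an expander graph of bounded degree \cite{Lu2} whose vertices are the blocks occurring in $A'$. Its edge set is a union of $d=O(1)$ matchings. By expansion, deleting $O(k)$ vertices leaves a connected component containing all but $O(k)$ vertices. To an edge $e=\{B,B'\}$ attach the group $H_e=\Gamma_{B\cup B'}$.

An \emph{operator of length $s$} is a product $D=\prod_{i=1}^s(h_i-1)$, where $h_i$ is a Nielsen generator of $H_{e_i}$ and the edges $e_i$ are pairwise disjoint. Apply Lemma \ref{tensor} to each matching. This gives a subspace $Z\le X^{A'}$, of codimension at most $d\theta^k\dim X$, that is killed by every operator of length at least $dk$.

Let $Z_s\le Z$ be the subspace killed by all operators of length greater than $s$. If $v\in Z_s$ and $D$ has length $s<dk$, then $Dv$ is fixed by $H_e$ for every edge $e$ disjoint from the $e_i$. So $Dv$ is fixed by $\Gamma_U$ for a set $U$, depending only on $D$, that omits exactly $C_1k$ letters; here $C_1$ is an absolute constant. The map $v\mapsto(Dv)_D$ is injective on $Z_s/Z_{s-1}$. There are at most $r^{Ck}$ operators in all, and the groups $\Gamma_U$ that arise are conjugate. Hence, for any $U$ of this size,
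\begin{equation}\label{step1}
\dim X^{A'}\le d\theta^k\dim X+r^{Ck}\dim X^{\Gamma_U}.
\end{equation}

\emph{Step 2: controlling the omitted letters.}
Put $l=\lceil C_2k\log r\rceil$ for a large constant $C_2$, and take $U$ to contain $B_1,\dots,B_l$. For letters $t_1,\dots,t_l\notin U$, the groups $\langle\Gamma_{B_i},\rho_{bt_i}:b\in B_i\rangle$ commute. Apply Lemma \ref{tensor} to them, with $l$ in place of $k$, once for each of the at most $r^{C_1k}$ multisets $\{t_i\}$. We obtain a subspace $Z'\le X^{\Gamma_U}$ of codimension at most $r^{C_1k}\theta^l\dim X$ such that
\begin{equation}\label{low}
\prod_{i=1}^l(\rho_{b_it_i}^{-1}-1)\,Z'=0\qquad\text{for all distinct }b_i\in U\text{ and all }t_i\notin U.
\end{equation}
Arbitrary $b_i$ and arbitrary orderings are allowed here because even permutations of $U$ fix $Z'$ pointwise.

\smallskip
\emph{Step 3: detecting vectors on a single element of $I^j$.}
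Fix $3j$ distinct letters $y_i,y_i',z_i\in U$, and put
\[
a=y_1(z_1-1)\cdots y_j(z_j-1)\in I^j.
\]
Let $\mathcal D$ be the set of operators $\prod_{i\in E}(\rho_{z_it_i}^{-1}-1)$ with $E\subseteq\{1,\dots,j\}$, $|E|<l$ and $t_i\notin U$. Then $|\mathcal D|\le r^{2l}$. We claim that for every nonzero $v\in Z'$ there is $D\in\mathcal D$ with $(Dv)(a)\ne0$.

For any letters $y,z$, the left ideal $I$ is generated by the elements $y(zw-1)$, where $w$ is $1$ or a letter other than $z$. Since $v$ is $F$-linear and nonzero on $I^j$, we can choose successively, for $i=j,\dots,1$, elements $a_i=\tilde y_i(\tilde z_iw_i-1)$ such that $v$ is nonzero on $I^{i-1}a_i\cdots a_j$. At each stage we take for $\tilde y_i,\tilde z_i$ two letters of $U$ that have not occurred so far. At the end $v(a_1\cdots a_j)\ne0$.

The substitution $\tilde z_i\mapsto\tilde z_iw_i$, made for those $i$ with $w_i\in U$, is triangular and so lies in $\Gamma_U$. Composing it with an even permutation gives $\alpha\in\Gamma_U$ such that $a_1\cdots a_j=\alpha\tau(a)$, where $\tau$ is the product of the $\rho_{z_iw_i}$ over those $i$ for which $w_i$ is a letter outside $U$. As $\alpha$ fixes $v$, we get $(\tau^{-1}v)(a)\neq0$. Now expand $\tau^{-1}=\prod(1+(\rho_{z_iw_i}^{-1}-1))$ and use \eqref{low}. The claim follows.

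\smallskip
\emph{Step 4: each detecting map has small rank.}
Fix $D\in\mathcal D$, with index set $E$. The space $DZ'$ is fixed pointwise by $\Gamma_{U'}$, where $U'=U\setminus\{z_i:i\in E\}$. Let $Z''$ be a complement in $Z'$ to the kernel of $v\mapsto(Dv)(a)$.

Let $\sigma$ be a choice of $\sigma_i\in\{y_i,y_i'\}$ for each $i\notin E$. Define $a_\sigma\in I^j$ by replacing the $i$th factor of $a$ with $\sigma_i-1$, for all $i\notin E$. Suppose that
\[
\sum_\sigma(Dv_\sigma)(a_\sigma)=0\qquad\text{with }v_\sigma\in Z''.
\]
Fix $\sigma$ and apply $\prod_{i\notin E}(\rho_{\sigma_iz_i}-1)$ to this equation. These automorphisms lie in $\Gamma_{U'}$, so they act only on the arguments. They kill every term but one, and they turn the factor $\sigma_i-1$ of $a_\sigma$ into $\sigma_i(z_i-1)$. After an even permutation of $U'$ we obtain $(Dv_\sigma)(a)=0$, so $v_\sigma=0$. Thus $2^{j-l}\dim Z''\le\dim X'$.

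With Step 3, this gives $\dim Z'\le r^{2l}2^{l-j}\dim X'$. Substituting into \eqref{step1},
\[
\dim X^{A'}\le\bigl(d\theta^k+r^{Ck}\theta^l\bigr)\dim X+r^{Ck}r^{2l}2^{l-j}\dim X'.
\]
Choose $C_2$ so large that $r^{Ck}\theta^l\le\theta^k$. Then choose $c_0$ so small that the last coefficient is at most $2^{-j/2}$ and that $U$ has room for all the letters used.
\end{proof}

Put $\delta=2\varepsilon_{\lfloor r/20\rfloor}$, so that $\delta\le C2^{-cr/(\log r)^2}$.

\begin{corollary}\label{nofix}
\begin{enumerate}
\item If $X$ is an $F\rtimes\Gamma$-module with $X^F=0$, then $\nu(X)\le\delta\dim X$.
\item Let $W=\bigoplus_{\omega\in\Omega}W_\omega$ be a $\Gamma$-module with $W^F=0$, where the $W_\omega$ are nonzero $F$-submodules permuted by $\Gamma$. If the image of $\Bbbk F$ in each $\End(W_\omega)$ has dimension at most $b$, then $A$ has at most $\delta b|\Omega|$ orbits on $\Omega$.
\end{enumerate}
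\end{corollary}

\begin{proof}
For (1), the map $v\mapsto(a\mapsto av)$ embeds $X$ in $\Hom_F(I^j,X)$. For (2), let $X$ be the direct sum of the images in question, with $F$ acting by left multiplication and $\Gamma$ by conjugation. Then $X^F=0$. Summing the identity elements over $A$-orbits gives independent $A$-fixed vectors, so (1) applies.
\end{proof}

\section{Chief factors}\label{chief}

We use the following consequences of the classification. A nonabelian finite simple group $T_0$ is $2$-generated, and $|\Out(T_0)|=O(\log|T_0|)$. At most two simple groups have the same order. Every $T_0$-module $Y$ satisfies $\dim H^2(T_0,Y)\le18\dim Y$ \cite{GKKL}. Lastly, $T_0$ has a nontrivial simple module of dimension $O(\log|T_0|)$ over some field; apart from finitely many groups, it can be found in the natural permutation module or in the adjoint module. Inducing it gives an $\Aut(T_0)$-module $W_0\neq0$ with
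\begin{equation}\label{W0}
W_0^{T_0}=0,\qquad\dim W_0\le C(\log|T_0|)^2.
\end{equation}

The first lemma applies to any finitely generated group. Below, $\Hom_\Gamma$ denotes equivariant group homomorphisms.

\begin{lemma}\label{count}
Let $\Inn(\Delta)\le\Gamma\le\Aut(\Delta)$, with $\Delta$ and $\Gamma$ finitely generated. Let $h(n)$ be the maximum of $\log|\Hom_\Gamma(N,S)|/\log|S|$ over all $\Gamma$-invariant $N\le\Delta$ and all finite simple $\Gamma$-modules $S$ with $[\Delta:N]\,|S|\le n$. Then $\Delta$ has at most $n^{h(n)+o(\log n)}$ $\Gamma$-invariant subgroups of index at most $n$.
\end{lemma}

\begin{proof}
We count maximal chains $\Delta=N_0>\dots>N_s$ of invariant subgroups. There are at most $n^3$ choices for the sequence of indices $n_i=[N_{i-1}:N_i]$. Suppose that $N_{i-1}$ and $n_i$ are given.

If $N_{i-1}/N_i\cong T_0^k$ is nonabelian, then $N_i$ is the intersection of $N_{i-1}$ with the kernel of a homomorphism $\Delta\to\Aut(T_0^k)$. This leaves $n_i^{O(\log\log n)}$ choices.

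If $N_{i-1}/N_i\cong S$ is abelian, there are at most $n_i^{h(n)}$ choices for each $S$. The number of possible $S$ is $O(n)$, since $N_{i-1}$ has $O(n)$ generators. For $n_i\le B$ it is also bounded in terms of $B$, since $\Gamma$ is finitely generated. At most $\log n/\log B$ of the $n_i$ exceed $B$. So the modules $S$ account for a total factor $n^{O_B(1)+O(\log n/\log B)}$, and $B$ is arbitrary.
\end{proof}

We return to $\Gamma=\Aut(F)$, with $r$ large. Fix a prime $p$, take $\Bbbk=\overline{\F}_p$ and $q\ne p$, and put $\Lambda=F\rtimes A$. Taking an eigenspace of $A$ is now exact. Hence $\nu$ is subadditive and does not increase on passing to subquotients or duals, and $\nu(X\otimes Y)\le\nu(Y)\dim X$.

For a finite group $P$, let $\ell(P)$ be the sum over its composition factors of $1$ for an abelian factor and of $\log|T_0|$ for a nonabelian factor $T_0$. Thus $\ell(P)\le\log|P|$.

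\begin{lemma}\label{increment}
Let $R<R'$ be $\Lambda$-invariant subgroups of finite index in a characteristic quotient of $F$, possibly $F$ itself, such that $T=R'/R$ is a $\Lambda$-chief factor. Let $S$ be a $\Bbbk\Lambda$-module centralized by the preimage of $R'$ in $F$. Then
\[
\dim\Hom_\Lambda(R,S)-\dim\Hom_\Lambda(R',S)\le\dim\bigl(\Hom(T,S)\otimes\Bbbk^r\bigr)^A+\dim H^2(T,S)^\Lambda,
\]
where $\Bbbk^r$ is the permutation module on the letters. The right side is at most $Cr\,\ell(T)\nu(S)$. The same holds with $A$ replaced by the trivial group.
\end{lemma}

\begin{proof}
Take $\Lambda$-invariants in the exact sequence
\[
0\to\Hom(T,S)\to\Hom(R',S)\to\Hom(R,S)^{R'}\to H^2(T,S).
\]
This bounds the left side by $\dim H^1(\Lambda,Y)+\dim H^2(T,S)^\Lambda$, where $Y=\Hom(T,S)$. Moreover $H^1(\Lambda,Y)=H^1(F,Y)^A$ is a quotient of $Z^1(F,Y)^A\cong(Y\otimes\Bbbk^r)^A$. This proves the inequality. Its first term is at most $r\ell(T)\nu(S)$.

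If $T$ is an abelian $p'$-group, both terms vanish. If $T=T_0^k$ is nonabelian, then $\dim H^2(T,\Bbbk)\le18k$, so the second term is at most $18k\nu(S)$. If $T$ is an abelian $p$-group, then $H^2(T,S)$ has a filtration with factors $\Hom(T,S)$ and $\Hom(\bigwedge^2T,S)$. The invariants of the latter embed in $\Hom_\Lambda(T,Y)$. As $T$ is generated by any simple $\F_pA$-submodule, and such a submodule has dimension at most $4$, this space has dimension at most $4\nu(Y)\le4\ell(T)\nu(S)$.
\end{proof}

\begin{lemma}\label{noncentral}
Let $P$ be a finite characteristic quotient of $F$. Let $R<R'$ be $\Gamma$-invariant subgroups of $P$ such that $[R',P]=R'$ and $T=R'/R$ is a $\Gamma$-chief factor. Then
\[
\nu\bigl(R/[R,P]R^p\bigr)\le Cr\delta^{1/4}\ell(T).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $A$, viewed as a $\Lambda$-module. We must bound $\dim\Hom_\Lambda(R,\chi)$, and we know that $\Hom_\Lambda(R',\chi)=0$. Refine $T$ into $\Lambda$-chief factors $T'$ and add up the bounds of Lemma \ref{increment}. There is nothing to prove if $T$ is an abelian $p'$-group.

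Suppose $T$ is an abelian $p$-group. It is then a semisimple $F$-module with no trivial summand. By Corollary \ref{nofix}(1), the first terms add up to at most $r\nu(T)\le r\delta\dim T$. The second term for $T'$ is at most $\dim\Hom_\Lambda(T',\Hom(T',\chi))$. Since $T'\otimes\Bbbk$ is semisimple and multiplicity free, this is at most its length. So the second terms add up to at most the length of $T\otimes\Bbbk$ as a $\Bbbk\Lambda$-module.

Let $W$ be a simple $\Bbbk\Gamma$-summand of $T\otimes\Bbbk$. Write $W=\bigoplus_{\omega\in\Omega}W_\omega$ for its homogeneous components under $F$, each a sum of $u$ copies of a simple module of dimension $d$. By Corollary \ref{nofix}(2), the length of $W$ over $\Lambda$ is at most
\[
u|\Omega/A|\le u\min(1,\delta d^2)|\Omega|\le\delta^{1/2}ud|\Omega|=\delta^{1/2}\dim W.
\]
This settles the abelian case.

Suppose $T=T_0^k$ is nonabelian. Let $\Omega$ be the set of $F$-orbits on the simple factors, each of size $s$, say. There are $|\Omega/A|$ factors $T'$. Each contributes at most $18$, because $\Lambda$ permutes the simple factors of $T'$ transitively. Put $x=s\log|T_0|$, so that $\ell(T)=x|\Omega|$. With $W_0$ as in \eqref{W0}, the group $\Gamma$ acts on $W_0^k$ through $\Aut(T)$, and $F$ has no nonzero fixed vector. This module is a sum of $F$-submodules indexed by $\Omega$, each of dimension at most $Cx^2$. By Corollary \ref{nofix}(2), which holds in every characteristic,
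\[
|\Omega/A|\le\min(1,C\delta x^4)|\Omega|\le C\delta^{1/4}\ell(T).\qedhere
\]
\end{proof}

\begin{proposition}\label{central}
Let $Z$ be a $\Gamma$-invariant central elementary abelian $p$-subgroup of a finite characteristic quotient $P$ of $F$. Then
\[
\nu(Z)\le\eta\,\ell(P)+O_r(1),\qquad\text{where }\eta=C2^{-cr/(\log r)^5},
\]
uniformly in $p$.
\end{proposition}

\begin{proof}
Put $P_0=P$. Given $P_i$, define $P_{i,0}=P_i$ and $P_{i,t+1}=[P_{i,t},P]$, and let $P_{i,\infty}$ be the stable term. If $P_{i,\infty}\ne1$, let $P_{i+1}$ be a maximal proper $\Gamma$-invariant subgroup of it, and put $T_{i+1}=P_{i,\infty}/P_{i+1}$. Continue until the trivial group is reached. Set $Y_{i,t}=(P_{i,t}/P_{i,t+1})\otimes\F_p$.

Intersect $Z$ with this series. The factors $T_i$ contribute nothing, as they have no nontrivial central elements. The $p$-torsion subgroup of $P_{i,t}/P_{i,t+1}$ has the same composition factors under $A$ as $Y_{i,t}$. Hence $\nu(Z)\le\sum_{i,t}\nu(Y_{i,t})$.

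Let $V=F^{\mathrm{ab}}\otimes\F_p$. Commutation gives $\Gamma$-equivariant surjections $V\otimes Y_{i,t}\to Y_{i,t+1}$. Fix $1\le j\le r/20$. For $t\ge j$, dualizing gives
\[
Y_{i,t}^*\hookrightarrow\Hom(V^{\otimes j},Y_{i,t-j}^*)=\Hom_F(I^j,Y_{i,t-j}^*),
\]
where $F$ acts trivially on $Y_{i,t-j}^*$. By Proposition \ref{key}, the terms with $t\ge j$ add up to at most $2\varepsilon_j\ell(P)$.

For $t<j$ we use $\nu(Y_{i,t})\le r^t\nu(Y_{i,0})$. Here $\nu(Y_{0,0})\le r$, and Lemma \ref{noncentral} gives $\nu(Y_{i,0})\le Cr\delta^{1/4}\ell(T_i)$ for $i\ge1$. Altogether,
\[
\nu(Z)\le\bigl(2\varepsilon_j+Cr^{j+1}\delta^{1/4}\bigr)\ell(P)+r^{j+1}.
\]
Take $j=\lfloor c_1r/(\log r)^3\rfloor$ with $c_1$ small.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
For the lower bound we use Proposition \ref{lower}, in which $K\le2^{Cr^{5/3}}$ and $p\le r^7$. Consecutive permitted values of $n$ differ by at most $2r$, so consecutive values of $d_n$ have ratio at most $(1+o(1))r^{2r}$. Counting only fully invariant subgroups, we obtain
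\[
\kappa_r^-\ge\bigl(4K^2r^{4r}\log p\bigr)^{-1}\ge2^{-Cr^{5/3}}.
\]

For the upper bound we may assume that $r$ is large, since $\kappa_r^+=O(r)$ by \cite{Lu}. Let $N$ be characteristic of index at most $n$, and let $S$ be a simple $\F_p\Gamma$-module with $\Hom_\Gamma(N,S)\ne0$. By Lemma \ref{count}, it suffices to prove that
\begin{equation}\label{goal}
\dim\Hom_\Gamma(N,S)\le\bigl(Cr(\eta+\delta)\log n+O_r(1)\bigr)\dim S,
\end{equation}
uniformly in $p$.

Suppose first that $F$ acts trivially on $S$. Put $P=F/[N,F]N^p$ and $Z=N/[N,F]N^p$. Lemma \ref{increment}, with $A$ trivial and applied along a chief series of $F/N$, gives $\dim Z\le r+Cr\log n$. Hence $\ell(P)\le Cr\log n$. Since $\dim\Hom_\Gamma(N,S)\le\nu(Z)\dim S$, Proposition \ref{central} gives \eqref{goal}.

Otherwise $S^F=0$, and $\nu(S)\le\delta\dim S$ by Corollary \ref{nofix}(1). Let $N'=C_F(S)$, which contains $N$. Applying Lemma \ref{increment} along a $\Lambda$-chief series of $N'/N$ gives
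\[
\dim\Hom_\Gamma(N,S)\le\dim\Hom_F(N',S)+Cr\delta\log n\cdot\dim S.
\]
By inflation and restriction, $\dim\Hom_F(N',S)\le r\dim S+\dim H^2(F/N',S)$.

Let $T$ be a minimal nontrivial $\Gamma$-invariant subgroup of $F/N'$. Then $S^T=0$, and $S$ is semisimple over $T$. If $T$ is abelian, it is a $p'$-group, and $H^*(T,S)=0$. If $T=T_0^k$, then the K\"unneth formula, $2$-generation and the bound from \cite{GKKL} show that $H^1(T,S)$ and $H^2(T,S)$ have dimension at most $C\dim S$. In both cases the Hochschild--Serre spectral sequence gives
\[
\dim H^2(F/N',S)\le r\dim H^1(T,S)+\dim H^2(T,S)\le Cr\dim S.
\]
This proves \eqref{goal}.
\end{proof}

Theorem \ref{comm} will follow from the next statement.

\begin{proposition}\label{invariant}
Let $\Delta$ be finitely generated, and let $\Gamma\le\Aut(\Delta)$ contain $\Inn(\Delta)$ with finite index $t$. If $s_n^\lhd(\Delta)$ has type $n^{\log n}$, then so does the number of $\Gamma$-invariant subgroups of index at most $n$.
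\end{proposition}

\begin{proof}
Apply Lemma \ref{count} to $\Inn(\Delta)$. We get $\beta>0$ and, for infinitely many $n$, a normal subgroup $N$ and a simple $\F_p\Delta$-module $S$ (with $p$ depending on $n$) such that $[\Delta:N]\,|S|\le n$ and
\[
\mu\log e\ge\beta\log|S|\log n.
\]
Here $\F_e=\End_\Delta(S)$ and $\mu=\dim_{\F_e}\Hom_\Delta(N,S)$. In particular $\mu\ge\beta\log n$.

Let $\mathcal S$ be the set of the at most $t$ conjugates of $S$ under $\Gamma$. For $R\lhd\Delta$ of finite index, let $R/R^\circ$ be the largest quotient of $R$ that is a semisimple $\Delta$-module with summands in $\mathcal S$. Put $f(R)=\log[R:R^\circ]$.

Clearly $(R\cap R')^\circ\le R^\circ\cap R'^\circ$. We also have $(RR')^\circ\le R^\circ R'^\circ$. Indeed, modulo $R^\circ R'^\circ$ the groups $R$ and $R'$ become semisimple modules, and they commute because a normal $p$-subgroup acts trivially on a semisimple $\F_p$-module. Comparing indices,
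\[
f(RR')+f(R\cap R')\ge f(R)+f(R').
\]
Consider the finitely many normal subgroups containing $\bigcap_{\gamma\in\Gamma}\gamma N$. Those that maximize $f$ are closed under products, so there is a largest one, $R$. It is $\Gamma$-invariant, it has index at most $n^t$, and $f(R)\ge f(N)$. Hence some $S'\in\mathcal S$ has multiplicity $\mu'\ge\mu/t$ in the $\Gamma$-module $Y=R/R^\circ$.

Put $\beta'=\beta/(4t(t+1))$ and $b=\lceil\beta'\log n/\log|S|\rceil$. For large $n$ we have $b(t+1)\le\mu'/2$. The $\F_e$-space $\Hom_\Delta(Y,S')$ has at least $e^{b(\mu'-b)}$ subspaces $U$ of dimension $b$. For each of them, let $Y_U$ be the intersection of the $\Gamma$-conjugates of the common kernel of $U$. Then $Y/Y_U$ has length at most $bt$ over $\Delta$, and $U\le\Hom_\Delta(Y/Y_U,S')$. So each $Y_U$ arises from at most $e^{b^2t}$ subspaces, and the number of distinct $Y_U$ is at least
\[
e^{b(\mu'-b(t+1))}\ge e^{b\mu'/2}\ge2^{\beta\beta'(\log n)^2/(2t)}.
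\]
Their preimages in $\Delta$ are $\Gamma$-invariant and have index at most $n^t|S|^{bt}\le n^{t(2+\beta')}$. The matching upper bound is \cite{Lu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comm}]
Let $t=[\Delta:\Delta_0]$. A normal subgroup $N$ of $\Delta$ is a union of at most $t$ cosets of $N\cap\Delta_0$. Hence $s_n^\lhd(\Delta)\le(tn)^t\,s_n^\lhd(\Delta_0)$, and type $n^{\log n}$ passes to subgroups of finite index, as noted in \cite{BS}.

Conversely, if $\Delta_0$ has this type, then so does its normal core $\Delta_1$. Apply Proposition \ref{invariant} to $\Delta_1$ and the image of $\Delta$ in $\Aut(\Delta_1)$. This proves (1). For (2), apply the proposition with $\Gamma=\Aut(\Delta)$.
\end{proof}

\section{Remarks and suggestions for future research}

\subsection{The exact power of the rank}
The exponent $5/3$ has a simple source. Moving one step up the lower central series divides the dimension of a layer by $r$. It also raises by three the degree of the matrix coefficients that have to be kept, because substituting a commutator for a letter is a tensor with three indices. The two effects balance after about $r^{5/3}$ steps.

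Our upper bound cannot reach this scale. In coprime characteristic $\nu(X)\ge\dim X/|A|$, and $|A|=2^{O(r)}$. Going beyond the exponent $1$ therefore needs a different argument.

\begin{question}
Is $\log(1/\kappa_r^\pm)=r^{5/3+o(1)}$? Is $\kappa_r^-=\kappa_r^+$?
\end{question}

\subsection{Slower growth types}
The proof of Proposition \ref{invariant} needs a semisimple section in which some multiplicity is comparable to the logarithm of the index, and only the maximal growth type guarantees one. For slower types, commensurability invariance and the question of \cite{HL} about finite outer automorphism groups are not settled here.

\end{document}
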